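\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Sig}{\mathbf{\Sigma}^0}
\newcommand{\Pii}{\mathbf{\Pi}^0}

\begin{document}

\title{Contours and $F_\sigma$ extensions of analytic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R. Filip\'ow, N. Mro\.zek, I. Rec\l aw and P. Szuca (2007) showed that an
analytic P-ideal extends to an $F_\sigma$ ideal if and only if it is not
Kat\v{e}tov above the ideal $\conv$. A. Kwela (2022) found a Borel ideal for
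which this equivalence fails. D. Meza-Alc\'antara and M. Hru\v{s}\'ak asked
whether a Borel ideal must extend to an $F_\sigma$ ideal when none of its
restrictions is Kat\v{e}tov above $\conv$. In this paper the question is
answered affirmatively, in ZFC and for all analytic ideals.

It is also shown that the original equivalence holds for all $\Sig_4$ ideals
and all $\Pii_4$ ideals, and that it fails for an ideal which is the
intersection of a $\Sig_4$ set and a $\Pii_4$ set. For coanalytic ideals the
question has a negative answer.
\end{abstract}

\section{Introduction}

If an ideal $\I$ on $\omega$ is included in an $F_\sigma$ ideal, then each
bounded sequence of reals converges along some set that is not in $\I$. In
terms of the Kat\v{e}tov order, this Bolzano--Weierstrass property reads
$\conv\not\leq_K\I$.\footnote{Definitions are recalled in Section 2.}
R. Filip\'ow, N. Mro\.zek, I. Rec\l aw and P. Szuca \cite{FMRS} proved the
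converse for analytic P-ideals. Whether $\conv$ is the only obstruction for
all Borel ideals was asked by D. Meza-Alc\'antara and M. Hru\v{s}\'ak (see
\cite{Meza,Hr1,Hr2,HMTU}), in two forms. Let $\I$ be a Borel ideal which
extends to no $F_\sigma$ ideal.
\begin{itemize}
\item[(A)] Is $\conv\leq_K\I$?
\item[(B)] Is there a set $X\notin\I$ such that $\conv\leq_K\I\rest X$?
\end{itemize}
A. Kwela \cite{Kwela} answered (A) in the negative, with an ideal of class
$\Sig_6$. To our knowledge, (B) has remained open.

We answer (B) affirmatively for all analytic ideals, and in a stronger form:
if $\conv\not\leq_K\I$, then some restriction of $\I$ includes a copy of
$\mathrm{Fin}\times\mathrm{Fin}$ (Theorem \ref{main}). It follows that the
analytic ideals with the hereditary Bolzano--Weierstrass property are exactly
the analytic intersections of $F_\sigma$ ideals. Under
$\mathfrak{d}=\mathfrak{c}$, this also tells which analytic filters are
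intersections of P-points (Theorem \ref{hered}).

We borrow the language of contours from A. Starosolski \cite{Star}, who builds
P-points under $\mathfrak{b}=\mathfrak{c}$. He tests a filter by adjoining
countably many sets to it and looking for a contour, that is, for a copy of
the filter dual to $\mathrm{Fin}\times\mathrm{Fin}$. If no contour can appear,
then the filter extends to a P-point. Our situation resembles the opposite outcome of this
test. If an analytic filter has no $F_\sigma$ extension, then a contour
appears along every ultrafilter that extends it. We stack these contours into
well-founded trees, following a strategy in a cut and choose game, and apply a
boundedness argument. The game is a variant of one studied in \cite{Hr2,HMTU}.
In our variant the cutting player decides when the opponent may collect
points, and so can steer a play towards a contour at no cost.

We then determine the Borel classes for which (A) is true. It holds for
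$\Sig_4$ ideals and for $\Pii_4$ ideals, in particular for all
$F_{\sigma\delta}$ ideals (Theorem \ref{four}), and it fails for an ideal of
class $\mathbf{\Delta}^0_5$ (Theorem \ref{five}). Finally, we show that (B)
fails for a coanalytic ideal (Theorem \ref{coan}).

\section{Tools}

All ideals are proper and contain all finite sets. Families of subsets of
$\omega$ carry the topology of the Cantor set $2^\omega$. A family is
\emph{hereditary} if it is closed under subsets. An ideal is
\emph{extendable} if it is included in an $F_\sigma$ ideal. The filter dual to
$\I$ is denoted by $\I^*$, and the filter generated by a family $\mathcal{A}$
by $\langle\mathcal{A}\rangle$. For $X\notin\I$, the \emph{restriction} of
$\I$ to $X$ is
\[
\I\rest X=\{A\subset\omega : A\cap X\in\I\};
\]
its dual filter is $\langle\I^*\cup\{X\}\rangle$. We write $Y\subset^*A$ if
$Y\setminus A$ is finite. A set $Y$ is a \emph{pseudointersection} of a family
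$\mathcal{C}$ if $Y\subset^*C$ for each $C\in\mathcal{C}$. It \emph{decides}
$\mathcal{C}$ if, for each $C\in\mathcal{C}$, either $Y\subset^*C$ or
$Y\subset^*\omega\setminus C$.

The \emph{Kat\v{e}tov order} on ideals on countable sets is defined by
$\J\leq_K\I$ if there is a map $f:\bigcup\I\to\bigcup\J$ such that
$f^{-1}(A)\in\I$ for each $A\in\J$. The ideal $\conv$ on
$\mathbb{Q}\cap[0,1]$ is generated by the ranges of sequences that converge in
$[0,1]$. We use it only through the following known fact (see
\cite{Meza,Hr1}).

\begin{fact}\label{conv}
$\conv\leq_K\I$ if and only if there is a countable family $\mathcal{C}$ such
that each set deciding $\mathcal{C}$ belongs to $\I$.
\end{fact}

\begin{proof}
Let $f$ witness $\conv\leq_K\I$, and let $\mathcal{C}$ consist of the sets
$f^{-1}([0,q])$ for rational $q$. If an infinite set $Y$ decides
$\mathcal{C}$, then $f$ converges along $Y$, so $Y\in\I$.

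Conversely, given $\mathcal{C}=\{C_k:k<\omega\}$, put
$g(n)=\sum\{2\cdot3^{-k-1}:n\in C_k\}$ and choose distinct rationals
$f(n)\in[0,1]$ with $|f(n)-g(n)|<2^{-n}$. If $A$ is the range of a convergent
sequence and $f^{-1}(A)$ is infinite, then $g$ converges along $f^{-1}(A)$.
So this set decides $\mathcal{C}$.
\end{proof}

\textbf{Contours.} We follow the terminology of \cite{Star}. Let
$\W=\{W_n:n<\omega\}$ be a family of pairwise disjoint infinite subsets of
$\omega$. Its \emph{contour} $\int\W$ is the filter of those sets $A$ for
which $W_n\setminus A$ is finite for all but finitely many $n$. A filter
$\mathcal{F}$ is \emph{quasi-finer} than $\int\W$ if
$\int\W\subset\langle\mathcal{F}\cup\mathcal{C}\rangle$ for some countable
family $\mathcal{C}$ which generates a proper filter together with
$\mathcal{F}$.

We call an ideal $\I$ \emph{contour-free} if
$\langle\I^*\cup\{X\}\rangle$ includes no contour for any $X\notin\I$. This is
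the property known as $P^-$ (see \cite{HMTU}).

\begin{propo}\label{free}
Let $\I$ be an ideal.

(1) If $\I^*$ includes a contour, then $\conv\leq_K\I$.

(2) Let $\I$ be contour-free and let $X_n\in\I$ for $n<\omega$. If
$\bigcup_nG_n\in\I$ for each choice of finite sets $G_n\subset X_n$, then
$\bigcup_nX_n\in\I$.
\end{propo}

\begin{proof}
(1) Let $\int\W\subset\I^*$. A set that decides $\W$ is almost included in one
$W_n$, or has finite intersection with each of them. In both cases its
complement belongs to $\int\W$, so Fact \ref{conv} applies.

(2) We may assume that the sets $X_n$ are pairwise disjoint. Suppose that
$X=\bigcup_nX_n\notin\I$. The union of the finite $X_n$ belongs to $\I$, so
infinitely many $X_n$ are infinite; let $\W$ consist of these. If
$A\in\int\W$, then $X_n\setminus A$ is finite for almost all $n$, and hence
$X\setminus A\in\I$. Thus $\int\W\subset\langle\I^*\cup\{X\}\rangle$, a
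contradiction.
\end{proof}

\textbf{$F_\sigma$ ideals.} Given countably many closed hereditary families,
the finite unions of their members form a hereditary $F_\sigma$ family, by
compactness. Conversely, each $F_\sigma$ ideal is the union of an increasing
sequence of closed hereditary families. The next fact is standard; it combines
arguments of W. Just and A. Krawczyk \cite{JK} and of J. Ketonen \cite{Ket}.
Here $\mathfrak{d}$ is the dominating number.

\begin{fact}\label{fsigma}
Let $\J$ be an $F_\sigma$ ideal.

(1) Each decreasing sequence of sets outside $\J$ has a pseudointersection
outside $\J$.

(2) If $X\notin\J$ and $\mathcal{C}$ is countable, then some subset of $X$
outside $\J$ decides $\mathcal{C}$.

(3) ($\mathfrak{d}=\mathfrak{c}$) Each $X\notin\J$ belongs to a P-point
disjoint from $\J$.
\end{fact}

\begin{proof}
Let $\J=\bigcup_nK_n$ with $K_n$ closed, hereditary and increasing. Let
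$(X_n)_n$ be decreasing, and let $\mathcal{B}$ be a family of fewer than
$\mathfrak{d}$ sets such that $X_n\cap B\notin\J$ for all $n$ and all
$B\in\mathcal{B}$. Choose $f_B(n)<\omega$ with
$X_n\cap B\cap f_B(n)\notin K_n$, and a function $g$ which exceeds each $f_B$
infinitely often. Then $Y=\bigcup_n(X_n\cap g(n))$ is a pseudointersection of
$(X_n)_n$, and $Y\cap B\notin\J$ for each $B\in\mathcal{B}$.

For $\mathcal{B}=\{\omega\}$ this is (1), and (2) follows. For (3), start with
$\{X\}$ and run through all countable families $\mathcal{C}$ in
$\mathfrak{c}$ steps. At each step we have a filter base $\mathcal{B}$ of size
less than $\mathfrak{c}$, disjoint from $\J$. An ultrafilter including
$\J^*\cup\mathcal{B}$ selects a side of each member of $\mathcal{C}$, so the
preceding paragraph lets us adjoin to $\mathcal{B}$ a set deciding
$\mathcal{C}$. The final base, together with the cofinite sets, generates the
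required P-point.
\end{proof}

\textbf{Ideals that are not extendable.} Let $\B$ be the set of all
$x\in2^\omega$ with infinitely many digits $1$, and let
$[t]=\{x\in\B:t\subset x\}$ for $t\in2^{<\omega}$. Since $\B$ is homeomorphic
to the Baire space, each analytic ideal is a continuous image of $\B$.

The following proposition supplies our contours. Its proof is a Hurewicz-type
argument in the manner of \cite{KLW}; such arguments were applied to ideals in
\cite{HV,HMTU}.

\begin{propo}\label{quasi}
Let $\I$ be an analytic ideal that is not extendable, and let $u$ be a free
ultrafilter. Then there is a decreasing sequence $(A_n)_n$ of members of $u$
all of whose pseudointersections belong to $\I$. If $\I^*\subset u$, then this
sequence can be taken to witness that $\I^*$ is quasi-finer than a contour.
\end{propo}

\begin{proof}
Fix a continuous surjection $\pi:\B\to\I$. For $S\subset\B$, let $K(S)$ be the
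family of all $A\subset\omega$ such that each finite subset of $A$ is included
in $\pi(x)$ for some $x\in S$. This family is closed and hereditary, and it
includes $\pi(S)$. Call $S$ \emph{small} if $K(S)\cap u=\emptyset$.

If $\B$ were the union of small sets $S_n$, $n<\omega$, then the families
$K(S_n)$ and the finite sets would generate an $F_\sigma$ ideal that includes
$\I$; it would be proper, being disjoint from $u$. So this is not the case.
Remove from $\B$ all those $[t]$ that are countable unions of small sets, and
call the remainder $P$. Then $P\neq\emptyset$, and $P\cap[t]$ is not small for
any $t$ in $T=\{t:P\cap[t]\neq\emptyset\}$. For each $t\in T$ choose
$E_t\in u\cap K(P\cap[t])$.

Let $Y$ be a pseudointersection of $\{E_t:t\in T\}$. We define $t_j\in T$ and
$n_0<n_1<\dots$ such that $Y\setminus n_j\subset E_{t_j}$. Put
$t_0=t_1=\emptyset$ and choose $n_0$. Given $t_j$, $t_{j+1}$ and $n_j$, first
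choose $n_{j+1}$. The set $Y\cap[n_j,n_{j+1})$ is a finite subset of
$E_{t_j}$, so it is included in $\pi(x)$ for some $x\in P\cap[t_j]$. By
continuity, $x$ has an initial segment $t_{j+2}$, with more digits $1$ than
$t_j$, such that
\[
Y\cap[n_j,n_{j+1})\subset\pi(y)\quad\text{for all }y\in[t_{j+2}].
\]
The points $x^0=\bigcup_jt_{2j}$ and $x^1=\bigcup_jt_{2j+1}$ belong to $\B$,
and $Y\setminus n_0\subset\pi(x^0)\cup\pi(x^1)$. Hence $Y\in\I$. It suffices
to enumerate the sets $E_t$ and let $A_n$ be the intersection of the first $n$
of them.

Now let $\I^*\subset u$. We may assume that $\bigcap_nA_n=\emptyset$. No $A_n$
is a pseudointersection of the sequence, so, after passing to a subsequence,
all sets $W_n=A_n\setminus A_{n+1}$ are infinite. If $A\in\int\W$, then
$A_m\setminus A$ is a pseudointersection for large $m$, so it belongs to $\I$.
Thus $\int\W\subset\langle\I^*\cup\{A_n:n<\omega\}\rangle$.
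\end{proof}

\begin{cor}\label{fan}
Let $\I$ be an analytic ideal that is not extendable. Let $\mathcal{D}$ be a
nonempty family of subsets of $\omega$ such that, for all $D\in\mathcal{D}$
and $C\subset\omega$, one of the sets $D\cap C$, $D\setminus C$ includes a
member of $\mathcal{D}$. Then there is a sequence $(D_n)_n$ in $\mathcal{D}$
such that $\bigcup_nG_n\in\I$ for each choice of finite sets $G_n\subset D_n$.
\end{cor}

\begin{proof}
If $\mathcal{D}$ has a finite member, take a constant sequence. Otherwise the
sets that include no member of $\mathcal{D}$ form an ideal. Apply Proposition
\ref{quasi} to an ultrafilter disjoint from this ideal, and choose
$D_n\in\mathcal{D}$ with $D_n\subset A_n$. Each union $\bigcup_nG_n$ as above
is a pseudointersection of $(A_n)_n$.
\end{proof}

\section{Applications: extensions of analytic ideals}

In the cut and choose game of \cite{Hr2,HMTU}, the choosing player collects
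points after each cut. We separate these two actions, and we unfold the game
in the usual way so as to cover analytic ideals.

Let $\I$ be an analytic ideal and let $\pi:\B\to\I$ be a continuous
surjection. In each round of the game $\Gamma(\pi)$, player I makes a move of
one of two kinds.
\begin{itemize}
\item[1)] A \emph{cut} is a set $C\subset\omega$. Player II answers with $C$
or with $\omega\setminus C$. The intersection of the answers to all cuts made
so far is the \emph{current set}; initially it is $\omega$.
\item[2)] A \emph{digit} is $0$ or $1$. Player II answers with a finite,
possibly empty, subset of the current set. The points of this subset are said
to be \emph{collected}.
\end{itemize}
Player I wins if infinitely many digits are played, they form a point
$x\in\B$, and all collected points belong to $\pi(x)$. This is a $G_\delta$
condition on plays, the set of moves being discrete. Borel games on an
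arbitrary set of moves are determined \cite[Theorem 20.5]{Kechris}, so one of
the players has a winning strategy.

The first lemma uses the familiar device of two simultaneous plays.

\begin{lemm}\label{one}
If player I has a winning strategy in $\Gamma(\pi)$, then $\conv\leq_K\I$.
\end{lemm}

\begin{proof}
Player II has countably many answers to each move. So the family $\mathcal{C}$
of all cuts that occur in plays following the strategy is countable. Let $Y$
be an infinite set deciding $\mathcal{C}$. By Fact \ref{conv}, it suffices to
show that $Y\in\I$.

We run two plays, numbered $0$ and $1$, against the strategy. In both, II
answers each cut with the side that almost includes $Y$, so the current set
always almost includes $Y$. Say that a play is \emph{waiting} if I has just
played a digit. As the strategy is winning, a play that is not waiting becomes
so after finitely many rounds.

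Continue play $0$ until it is waiting, and choose $n_0$ such that its current
set includes $Y\setminus n_0$. At step $j$, play number $j\bmod2$ is waiting
and its current set includes $Y\setminus n_j$. Continue the other play until
it is waiting, and choose $n_{j+1}>n_j$ such that its current set includes
$Y\setminus n_{j+1}$. Then let II answer with $Y\cap[n_j,n_{j+1})$ in play
number $j\bmod2$.

Both plays are infinite and are won by I. Each point of $Y\setminus n_0$ is
collected in one of them, so $Y\setminus n_0$ is covered by two members of
$\I$.
\end{proof}

\begin{lemm}\label{two}
If $\I$ is contour-free and not extendable, then player II has no winning
strategy in $\Gamma(\pi)$.
\end{lemm}

\begin{proof}
Fix any strategy of II; we shall defeat it. A \emph{position} is a finite
sequence $p$ of moves of I, answered according to the strategy. Let $D(p)$ be
the current set after $p$, let $F(p)$ be the finite set of points collected in
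$p$, and let $x(p)\in2^{<\omega}$ be the sequence of digits in $p$. For $i<2$,
let $G(p,i)\subset D(p)$ be the answer to the digit $i$ played right after
$p$.

Given $p$ and $i$, consider the positions $q$ obtained from $p$ by playing the
digit $i$ and then finitely many cuts. Their current sets form a family to
which Corollary \ref{fan} applies. Hence there are such positions $p_{i,n}$,
$n<\omega$, for which
\begin{equation}\label{eqfan}
\bigcup_{n<\omega}G_n\in\I\quad\text{whenever each }G_n
\text{ is a finite subset of }D(p_{i,n}).
\end{equation}
Nothing is collected after a cut, so
\begin{equation}\label{eqcut}
F(p_{i,n})=F(p)\cup G(p,i),\qquad x(p_{i,n})=x(p)^\frown i,\qquad
D(p_{i,n})\subset D(p).
\end{equation}

For $0<\alpha<\omega_1$ fix an enumeration $\alpha=\{\alpha_n:n<\omega\}$,
possibly with repetitions. Define sets $X(p,\alpha)$ by recursion on $\alpha$,
for all positions $p$ at once: $X(p,0)=\emptyset$ and
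\begin{equation}\label{eqX}
X(p,\alpha)=\bigcup_{i<2}\Big(G(p,i)\cup
\bigcup_{n<\omega}X(p_{i,n},\alpha_n)\Big).
\end{equation}
By induction, $X(p,\alpha)\subset D(p)$ and $X(p,\alpha)\in\I$. Indeed, for
fixed $i$ the sets $X(p_{i,n},\alpha_n)\subset D(p_{i,n})$ belong to $\I$, and
so does their union, by (\ref{eqfan}) and Proposition \ref{free}(2).

Call a pair $(p,t)$ \emph{good} if $x(p)\subset t\in2^{<\omega}$ and, for
uncountably many $\alpha<\omega_1$,
\begin{equation}\label{eqgood}
\text{there is }y\in[t]\text{ such that }F(p)\cup X(p,\alpha)\subset\pi(y).
\end{equation}
The pair $(\emptyset,\emptyset)$ is good, because each $X(\emptyset,\alpha)$
belongs to $\I$. Good pairs can be extended in two ways.

(a) If $(p,t)$ is good, then $(p,t^\frown0^k{}^\frown1)$ is good for some $k$.
This holds because $[t]$ is the union of the countably many sets
$[t^\frown0^k{}^\frown1]$.

(b) If $(p,t)$ is good and $x(p)^\frown i\subset t$, then $(p_{i,n},t)$ is
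good for some $n$. To see this, take any $\beta<\omega_1$. Choose
$\alpha>\beta$ satisfying (\ref{eqgood}), and $n$ with $\alpha_n=\beta$. By
(\ref{eqcut}) and (\ref{eqX}),
\[
F(p_{i,n})\cup X(p_{i,n},\beta)\subset F(p)\cup X(p,\alpha)\subset\pi(y)
\]
for some $y\in[t]$. A single $n$ serves for uncountably many $\beta$.

Apply (a) once, then apply (b) until the digits of the position exhaust $t$,
and repeat. We obtain good pairs $(q_k,t_k)$ such that $x(q_k)=t_k$, the
position $q_{k+1}$ extends $q_k$, and $t_k$ has $k$ digits $1$. The positions
$q_k$ form a play, whose digits form a point $x\in\B$. Choose $y_k\in[t_k]$
with $F(q_k)\subset\pi(y_k)$. The points $y_k$ converge to $x$, and each
collected point belongs to $\pi(y_k)$ for almost all $k$. By continuity it
belongs to $\pi(x)$. Thus I wins this play.
\end{proof}

\begin{thm}\label{main}
Each analytic ideal $\I$ satisfies at least one of the following:

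(1) $\I$ is included in an $F_\sigma$ ideal;

(2) $\conv\leq_K\I$;

(3) there is $X\notin\I$ such that the filter dual to $\I\rest X$ includes a
contour.
\end{thm}

\begin{proof}
If (1) and (3) fail, then II has no winning strategy in $\Gamma(\pi)$, by
Lemma \ref{two}. So I has one, and Lemma \ref{one} gives (2).
\end{proof}

By Proposition \ref{free}(1), case (3) implies $\conv\leq_K\I\rest X$. So
Theorem \ref{main} answers question (B). Applying it to all restrictions of an
ideal, we get a characterization of the hereditary Bolzano--Weierstrass
property, called h-FinBW in \cite{FMRS}.

\begin{thm}\label{hered}
For an analytic ideal $\I$ the following are equivalent:

(1) $\conv\not\leq_K\I\rest X$ for each $X\notin\I$;

(2) $\I$ is the intersection of a family of $F_\sigma$ ideals.

\noindent Under $\mathfrak{d}=\mathfrak{c}$ they are also equivalent to:

(3) $\I^*$ is the intersection of a family of P-points.
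\end{thm}

\begin{proof}
Assume (1) and let $X\notin\I$. The ideal $\I\rest X$ is analytic, and its
restrictions are restrictions of $\I$. By Theorem \ref{main} and Proposition
\ref{free}(1), it is included in an $F_\sigma$ ideal $\J$. Then $\I\subset\J$,
and $X\notin\J$ since $\omega\setminus X\in\J$. This proves (2).

Facts \ref{conv} and \ref{fsigma}(2) show that (2) implies (1). Under
$\mathfrak{d}=\mathfrak{c}$, Fact \ref{fsigma}(3) shows that (2) implies (3).
Finally, if (3) holds, then each $X\notin\I$ belongs to a P-point
$u\supset\I^*$. Each countable family is decided by a subset of $X$ that
belongs to $u$, so (1) holds.
\end{proof}

\section{The fourth Borel class}

G. Debs and J. Saint Raymond \cite{DSR} proved that each free $\Pii_4$ filter
is included in an $F_\sigma$ set disjoint from its dual ideal. They also
showed that no filter including a contour has this separation property (see
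also \cite{LR}). Restrictions of a $\Pii_4$ ideal are $\Pii_4$, so all
$\Pii_4$ ideals are contour-free. This is not true of $\Sig_4$ ideals, since
contours themselves are $\Sig_4$. For these we use a different argument, which
merges two of the sequences given by Proposition \ref{quasi}.

\begin{thm}\label{four}
Let $\I$ be an ideal of class $\Sig_4$ or $\Pii_4$. Then $\I$ is included in
an $F_\sigma$ ideal if and only if $\conv\not\leq_K\I$.
\end{thm}

\begin{proof}
If $\I$ is extendable, then $\conv\not\leq_K\I$ by Facts \ref{conv} and
\ref{fsigma}(2). For $\Pii_4$ ideals the converse follows from Theorem
\ref{main}. So let
\[
\I=\bigcup_{r<\omega}\bigcap_{l<\omega}\bigcup_{m<\omega}K_{r,l,m}
\]
with all $K_{r,l,m}$ closed, and suppose that $\conv\not\leq_K\I$ and that
$\I$ is not extendable.

If $K$ is one of the sets $K_{r,l,m}$ and $s\subset n<\omega$, put
\[
K[s,n]=\{A\subset\omega: s\cup B\in K\text{ for all }B\subset A\setminus n\}.
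\]
Let $\mathbb{K}$ consist of all these families and of the families
$\mathcal{P}(n)$, $n<\omega$. It is a countable collection of closed
hereditary families. By closing off, choose a countable algebra $\mathcal{A}$
of subsets of $\omega$ with the following property. If $C\in\mathcal{A}$,
$L_1,\dots,L_k\in\mathbb{K}$, and $C=A_1\cup\dots\cup A_k$ for some
$A_i\in L_i$, then such sets $A_i\in L_i$ can be found in $\mathcal{A}$.

By Fact \ref{conv}, some $Y\notin\I$ decides $\mathcal{A}$. Then
$\mathcal{G}=\{C\in\mathcal{A}:Y\subset^*C\}$ is an ultrafilter of the algebra
$\mathcal{A}$ with no finite member. Let $\J$ consist of the finite unions of
members of those $L\in\mathbb{K}$ that are disjoint from $\mathcal{G}$. By the
choice of $\mathcal{A}$ we have $\J\cap\mathcal{G}=\emptyset$, so $\J$ is an
$F_\sigma$ ideal. By Fact \ref{fsigma}(1), $\mathcal{G}$ has a
pseudointersection $V\notin\J$.

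Apply Proposition \ref{quasi} to an ultrafilter including $\I^*\cup\{Y\}$, and
to one including $\J^*\cup\{V\}$. We get decreasing sequences of sets
$Y_r\subset Y$ and $V_r\subset V$, with $Y_r\notin\I$ and $V_r\notin\J$, such
that all pseudointersections of either sequence belong to $\I$. Put
$Z_r=Y_r\cup V_r$. These sets are outside $\I$, and they have two further
properties.

(a) Each pseudointersection $Z$ of $(Z_r)_r$ belongs to $\I$. Indeed, let $Z'$
be the set of those $k\in Z$ for which
$\{r:k\in V_r\}\subset\{r:k\in Y_r\}$. Both sets of indices are initial
segments of $\omega$. Hence $Z'$ is a pseudointersection of $(Y_r)_r$, and
$Z\setminus Z'$ is one of $(V_r)_r$.

(b) If $Z_r\in K[s,n]$ for some $r$, then $Z_0\in K[s,n']$ for some
$n'\geq n$. Indeed, $Z_r\notin\J$, so $K[s,n]$ contains some
$C\in\mathcal{G}$. As $Z_0\subset^*C$, it suffices to take $n'\geq n$ with
$Z_0\setminus n'\subset C$.

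A \emph{condition} is a triple $(s,n,r)$ with $s\subset n<\omega$ and
$r<\omega$. It determines the compact set
\[
Q(s,n,r)=\{s\cup B:B\subset Z_r\setminus n\}.
\]
A condition $(s',n',r')$ \emph{extends} $(s,n,r)$ if $n'\geq n$, $r'\geq r$,
$s'\cap n=s$ and $s'\setminus n\subset Z_r$. Extension is transitive and
shrinks $Q$. The extensions with $r'=r$ give a base of the topology of
$Q(s,n,r)$.

We build a sequence of conditions, each extending the preceding one. Stage $r$
starts with a condition $(s,n,r)$; for $r=0$ this is $(\emptyset,0,0)$.
Replacing $B$ by its complement in $Z_r\setminus n$ is a homeomorphism of
$Q(s,n,r)$. Since $Z_r\notin\I$, it follows that $\I$ is not comeager in
$Q(s,n,r)$. So, for some $l_r$, the set $\bigcup_mK_{r,l_r,m}$ is not comeager
there. By the Baire property we can pass to an extension $(s_r,n_r,r)$ such
that
\begin{equation}\label{eqnwd}
K_{r,l_r,m}\text{ is nowhere dense in }Q(s_r,n_r,r)\text{ for each }m.
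\end{equation}

Next we treat, one after another, the sets $K=K_{q,l_q,m}$ with $q,m\leq r$.
Let $(s,n,r)$ denote the present condition. If $Q(s,n,r)\subset K$, then
$Z_r\in K[s,n]$, so (b) gives $n'\geq n$ with $Q(s,n',q)\subset K$. But
$(s,n',q)$ extends $(s_q,n_q,q)$, which contradicts (\ref{eqnwd}) for $q$.
Therefore $Q(s,n,r)\not\subset K$. As $K$ is closed, we can pass to an
extension, still with third coordinate $r$, whose set $Q$ is disjoint from
$K$. When all these sets $K$ have been treated, we raise the third coordinate
to $r+1$ and begin the next stage.

By compactness, some $Z$ belongs to the sets $Q$ of all conditions in the
sequence. It is a pseudointersection of $(Z_r)_r$, so $Z\in\I$ by (a). On the
other hand $Z\notin K_{r,l_r,m}$ for all $r$ and $m$, so $Z\notin\I$, a
contradiction.
\end{proof}

\section{Variants of $\conv$}

We now show that Theorems \ref{main} and \ref{four} do not extend to larger
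classes of ideals. Both examples come from iterating convergence, in such a
way that each limit determines the next sequence.

Let $\sigma$ be the shift on $2^\omega$, and let
$N_s=\{x\in2^\omega:s\subset x\}$. Fix a point $z\in2^\omega$ whose orbit
$\{\sigma^nz:n<\omega\}$ is dense. Each infinite set $Y\subset\omega$ is
\emph{$0$-convergent}, with $z_0(Y)=z$. A $k$-convergent set $Y$ is
\emph{$(k+1)$-convergent} if the limit
\[
z_{k+1}(Y)=\lim_{n\in Y}\sigma^nz_k(Y)
\]
exists. An infinite set almost included in a $k$-convergent set is
$k$-convergent, with the same point $z_k$. We say that $Y$ is \emph{$k$-rich}
if it is $k$-convergent and $\{\sigma^nz_k(Y):n\in Y\}$ is somewhere dense.

Note that $\omega$ is $0$-rich, and that a $(k+1)$-convergent set has no
$k$-rich subset. If a $k$-rich set is divided into two parts, then one of them
is $k$-rich.

\begin{fact}\label{rich}
(1) If $Y$ is $k$-rich and $\mathcal{C}$ is countable, then some $(k+1)$-rich
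subset of $Y$ decides $\mathcal{C}$.

(2) If an ideal contains each set that is $k$-convergent for all $k$, then it
is not extendable.
\end{fact}

\begin{proof}
(1) Let $x=z_k(Y)$, $\mathcal{C}=\{C_j:j<\omega\}$ and
$2^{<\omega}=\{e_j:j<\omega\}$. We define decreasing sets $Y_j$ and strictly
increasing $s_j\in2^{<\omega}$ such that $\{\sigma^nx:n\in Y_j\}$ is dense in
$N_{s_j}$, starting with $Y_0=Y$. Given $Y_j$ and $s_j$, choose $n_j\in Y_j$,
greater than $|s_j|$ and than the earlier $n_i$, with
$\sigma^{n_j}x\in N_{s_j}$. Extend $s_j$ to length $n_j$, append $e_j$, and
call the result $s$. For one of the two sets $Y_j\cap C_j$ and
$Y_j\setminus C_j$, the corresponding points $\sigma^nx$ are dense in some
$N_{s_{j+1}}$ with $s_{j+1}\supset s$. Take that set as $Y_{j+1}$.

The set $Y'=\{n_j:j<\omega\}$ decides $\mathcal{C}$, and
$z_{k+1}(Y')=\bigcup_js_j$. Since $\sigma^{n_j}z_{k+1}(Y')\in N_{e_j}$ for
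each $j$, the set $Y'$ is $(k+1)$-rich.

(2) Let $\J$ be an $F_\sigma$ ideal. Fact \ref{fsigma}(2) gives a decreasing
sequence of sets $Y_k\notin\J$ such that $Y_k$ is $k$-convergent. By Fact
\ref{fsigma}(1) it has a pseudointersection outside $\J$, and this set is
$k$-convergent for all $k$.
\end{proof}

The counterexample to (A) given by A. Kwela \cite{Kwela} is of class $\Sig_6$.
The next one is of class $\mathbf{\Delta}^0_5$, the lowest class of the Borel
hierarchy that Theorem \ref{four} allows.

\begin{thm}\label{five}
There is an ideal $\I$, the intersection of a $\Sig_4$ set and a $\Pii_4$ set,
which is not extendable and satisfies $\conv\not\leq_K\I$.
\end{thm}

\begin{proof}
For $X\subset\omega$, let $L(X)$ be the set of cluster points of the sequence
$(\sigma^nz)_{n\in X}$; it is empty if $X$ is finite. Let $\I$ consist of
those $X$ for which $L(X)$ is finite and $X$ has no $1$-rich subset. This is
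an ideal. It contains all $2$-convergent sets, so it is not extendable, by
Fact \ref{rich}(2). By Fact \ref{rich}(1), each countable family is decided by
a $1$-rich set, so $\conv\not\leq_K\I$.

It remains to compute the class of $\I$. For clopen $U\subset2^\omega$, put
$X_U=\{n\in X:\sigma^nz\in U\}$. The set $L(X)$ is finite if and only if there
is $r$ such that, among any $r$ pairwise disjoint clopen sets, some $U$ has
$X_U$ finite. This is a $\Sig_4$ condition.

The family $\mathcal{R}$ of $1$-rich sets is also $\Sig_4$. Indeed, an
infinite set $Y$ is $1$-convergent if and only if $Y_U$ or $Y\setminus Y_U$ is
finite for each clopen $U$, which is a $\Pii_3$ condition. Such a set is
$1$-rich if and only if
\[
\exists s\ \forall t\supset s\ \exists n\
\big(n\in Y\text{ and }Y\setminus Y_{\sigma^{-n}(N_t)}\text{ is finite}\big).
\]

Suppose that $L(X)$ is finite and that $Y\subset X$ is $1$-rich. Take a clopen
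$U$ with $U\cap L(X)=\{z_1(Y)\}$. Then $X_U$ is $1$-convergent and
$Y\subset^*X_U$, so $X_U\in\mathcal{R}$. Consequently, $X\in\I$ if and only if
$L(X)$ is finite and $X_U\notin\mathcal{R}$ for each clopen $U$. The latter
condition is $\Pii_4$.
\end{proof}

\begin{thm}\label{coan}
There is a coanalytic ideal $\I$ which is not extendable and satisfies
$\conv\not\leq_K\I\rest X$ for each $X\notin\I$.
\end{thm}

\begin{proof}
Let $\I$ consist of the sets that have no $k$-rich subset for any $k$. This is
an ideal. By induction on $k$, the $k$-convergent sets form a Borel family on
which $z_k$ is a Borel function. So the $k$-rich sets form a Borel family, and
$\I$ is coanalytic. Facts \ref{rich}(1) and \ref{conv} give
$\conv\not\leq_K\I\rest X$ for each $X\notin\I$. Each set that is
$k$-convergent for all $k$ belongs to $\I$, so $\I$ is not extendable, by Fact
\ref{rich}(2).
\end{proof}

Thus $\conv$ alone does not detect extendability beyond the fourth Borel
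class. We do not know whether another ideal does.

\begin{quest}
Is there an analytic ideal $\J$ such that a Borel ideal $\I$ is extendable if
and only if $\J\not\leq_K\I$?
\end{quest}

\end{document}
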